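\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Normal matrices are uniformly Lipschitz normally embedded]
{Normal matrices are uniformly Lipschitz normally embedded in every Schatten norm with $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
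We prove that any two normal matrices are joined by a path of normal matrices whose Frobenius length is at most an absolute constant times their Frobenius distance. The same path has length at most $C\frac{p}{p-1}\|A-B\|_p$ in every Schatten norm with $1<p<\infty$. The result also holds for bounded normal operators with arbitrary spectra. In particular, the normal perturbations of a normal operator by such a Schatten class form a rectifiably connected set.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question: {\it can two normal matrices always be joined by a path of normal matrices whose length is at most a constant times their distance, with a constant that does not depend on the size of the matrices?}

The question goes back to Bhatia's path method \cite{B82}. The length of a normal path bounds the distance between the spectra of its endpoints, and this is so in every unitarily invariant norm \cite{BH87}. For the operator norm, Bhatia and Holbrook \cite{BH85} found classes of pairs joined by normal paths no longer than the segment, while an example of Choi shows that such paths need not exist in size three; see \cite[Chapter VI]{Bhatia}. Connectivity statements of $\varepsilon$--$\delta$ type in the operator norm are studied in \cite{BEEK,LV,Vides}. For the Frobenius norm, the question asks whether the real algebraic cones of normal matrices are \emph{Lipschitz normally embedded} in the sense of \cite{BM}, with one constant for all sizes. Normal embedding was established for determinantal varieties in \cite{KKKL,KPR}. For normal matrices we know of no earlier dimension-free linear bound on the length in any Schatten norm with $p<\infty$.

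Our goal is to answer the question affirmatively for all Schatten norms with $p>1$, in finite and in infinite dimension. Let $A$ and $B$ be normal operators with compact difference, and let $s_1\geq s_2\geq\cdots$ be the singular values of $B-A$. We construct one normal path from $A$ to $B$ whose difference quotients have singular values weakly majorized by an absolute constant times the means $(s_1+\cdots+s_l)/l$ (Theorem \ref{main}). The Schatten bounds then follow from Hardy's inequality. For an arbitrary unitarily invariant norm on $n\times n$ matrices we obtain the constant $C(1+\log n)$. We do not decide whether the logarithm is needed for the trace norm.

The proof makes $B$ agree with $A$ at finer and finer scales of the spectral plane. At each scale we conjugate by boundedly many unitaries that are local at that scale, and we set aside some common eigenvectors. All the conjugations are then performed simultaneously, with the coarse scales outermost. Building a unitary scale by scale is familiar from gauge constructions in harmonic analysis \cite{Tao}. At a single scale we use Fourier smoothing as in \cite{BDM} and interlaced spectral partitions as in \cite{Davidson}. The resulting Theorem \ref{bases} is a relative of the decompositions of quantum walks and cellular automata into circuits and shifts \cite{GNVW,FH}. The one deep result that we quote is the sharp form, due to Kachkovskiy and Safarov \cite{KS}, of Lin's theorem \cite{Lin}.

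The facts about singular values that we use can be found in \cite{Bhatia} and \cite{GK}.

\section{Normal paths and local unitaries}

\subsection{Normal paths}

Hilbert spaces are complex and separable, operators are bounded, and projections are orthogonal. We write $x\lesssim y$ if $x\leq Cy$ with an absolute constant $C$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of the Schatten class $\mathcal S_p$.

\begin{definition}
A subset $X$ of a normed space, or of a translate of one, is {\bf Lipschitz normally embedded with constant $\lambda$} if any $x,y\in X$ are joined by a path in $X$ of length at most $\lambda$ times the norm of $x-y$. A {\bf normal path} is a norm continuous path of normal operators.
\end{definition}

\begin{example}
If $A$ and $B=A+D$ are normal and $M=A+tD$, then $[M,M^*]=-t(1-t)[D,D^*]$. Thus the segment from $A$ to $B$ is a normal path only when $D$ is normal.
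\end{example}

Let $s_k(T)=\inf\{\|T-F\|:\rank F<k\}$, and let $\|T\|_{(k)}=s_1(T)+\cdots+s_k(T)$ be the Ky Fan norms. Each of them is equivalent to $\|T\|=\|T\|_{(1)}$. We set
$$\sigma_k(T)=\frac1k\|T\|_{(k)}\geq s_k(T).$$
Horn's inequality for compact operators reads
\begin{equation}\label{horn}
\|ST\|_{(k)}\leq\sum_{l\leq k}s_l(S)s_l(T).
\end{equation}

The following convention is used throughout. \emph{The symbol $|T|$ stands for $\|T\|_{(k)}$ with $k$ arbitrary.} An inequality containing this symbol is asserted for all $k$ at once, with the same constant, and no operator that we construct depends on $k$.

We have $|S_1TS_2|\leq\|S_1\|\,|T|\,\|S_2\|$. If $|T|\lesssim|D|$ and $D$ is compact, then $T$ is compact. If $P$ is a projection of finite rank, then $|P|=\min(k,\rank P)$, so
\begin{equation}\label{rank}
\rank T\lesssim\rank P\quad\Longrightarrow\quad |T|\lesssim\|T\|\,|P|.
\end{equation}

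\subsection{Local unitaries}

Each Hilbert space below carries a distinguished normal operator. For an operator $T\colon(H,A)\to(H',B)$ we put
$$\partial_1T=(\operatorname{Re}B)T-T\operatorname{Re}A,\qquad
\partial_2T=(\operatorname{Im}B)T-T\operatorname{Im}A.$$
A norm of $\partial T$ means the larger of the norms of $\partial_1T$ and $\partial_2T$. For an operator from $(H,A)$ to itself these are ordinary commutators. The maps $\partial_\nu$ satisfy the Leibniz rule, $|\partial T^*|=|\partial T|$, and $|BT-TA|\leq2|\partial T|$.

A {\bf reducing projection} of $A$ is a projection \emph{of finite rank} that commutes with $A$. Its range and its kernel carry the restrictions of $A$. Compressing an operator to such subspaces, or extending it by zero from them, does not increase $|\partial T|$.

\begin{lemma}\label{smooth}
For $R>0$ and $T\colon(H,A)\to(H',B)$ there is an operator $T^{(R)}$ with
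$$|T^{(R)}|\leq|T|,\qquad|\partial T^{(R)}|\leq\min\{|\partial T|,\,cR|T|\},\qquad|T-T^{(R)}|\leq\frac cR|\partial T|,$$
where $c\geq1$ is absolute. Moreover, $\one_{\Omega'}(B)T^{(R)}\one_\Omega(A)=0$ whenever the Borel sets $\Omega,\Omega'\subset\C=\R^2$ are at $\ell^\infty$-distance at least $R/2$. If $(H',B)=(H,A)$ and $T\geq0$, then $T^{(R)}\geq0$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\rho\geq0$ on $\R^2$, of integral one, such that $\widehat\rho(\xi)=\int\rho(x)e^{ix\cdot\xi}dx$ is supported in $(-\frac12,\frac12)^2$. Write $x\cdot A=x_1\operatorname{Re}A+x_2\operatorname{Im}A$ and put
$$T(x)=e^{ix\cdot B/R}\,T\,e^{-ix\cdot A/R},\qquad T^{(R)}=\int\rho(x)T(x)\,dx.$$
The derivative of $T(x)$ in $x_\nu$ is $\frac iR\partial_\nu(T(x))=\frac iR(\partial_\nu T)(x)$. The inequalities follow from this, by integration by parts for the bound $cR|T|$ and by integration along rays for the last bound. Positivity is clear.

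If $A$ and $B$ have finite spectra, the block of $T^{(R)}$ between the eigenvalues $a$ and $b$ is that of $T$ multiplied by $\widehat\rho((b-a)/R)$. This gives the vanishing statement in that case. In general, approximate the restrictions of $A$ and $B$ to the two spectral subspaces by normal operators with finite spectra in $\Omega$ and $\Omega'$.
\end{proof}

\begin{lemma}\label{calculus}
The following hold for operators on $(H,A)$.
\begin{itemize}
\item[(a)] If $\|Z\|\leq\frac12$ and $f(z)=\sum_{m\geq1}c_mz^m$ has coefficients of modulus at most one, then $|f(Z)|\lesssim|Z|$ and $|\partial f(Z)|\lesssim|\partial Z|$.
\item[(b)] If $\|S-1\|\leq\frac1{20}$, then the polar factor $S(S^*S)^{-1/2}$ equals $e^{iK}$, where $K=K^*$,
$$|K|\lesssim|S-1|,\qquad|\partial K|\lesssim|\partial S|,\qquad\rank K\leq2\rank(S-1).$$
If $SP=QS$ for projections $P,Q$, then $e^{iK}Pe^{-iK}=Q$.
\item[(c)] If $Z=Z^*$ has spectrum within $\frac14$ of $\{0,1\}$, then $\|\partial\one_{(1/2,\infty)}(Z)\|\lesssim\|\partial Z\|$.
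\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $|Z^m|\leq2^{1-m}|Z|$ and $|\partial Z^m|\leq m2^{1-m}|\partial Z|$.

For (b), call the polar factor $\Theta$. Part (a), with $Z=1-S^*S$ and $f(z)=(1-z)^{-1/2}-1$, gives $|\Theta-1|\lesssim|S-1|$ and $|\partial\Theta|\lesssim|\partial S|$. Since $\|\Theta-1\|\leq\frac1{10}$, we can apply (a) again to $K=-i\log\Theta$. This operator vanishes on $\ker(S-1)\cap\ker(S^*-1)$. If $SP=QS$, then $S^*S$ commutes with $P$, so $\Theta P=Q\Theta$.

For (c), apply $\partial_\nu$ to the Riesz integral over the circle of centre $1$ and radius $\frac12$.
\end{proof}

\begin{definition}
Let $r>0$. An {\bf $r$-gate} on $(H,A)$ is a unitary $e^{iK}$, given with a self-adjoint {\bf generator} $K$ such that $\|K\|\lesssim1$ and $\|\partial K\|\lesssim r$. An {\bf $r$-circuit} is a product $G=e^{iK_1}\cdots e^{iK_q}$ of $r$-gates with $q\lesssim1$. Its {\bf cost} is
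$$\cost_r(G)=\sum_{a=1}^q\bigl(r|K_a|+|\partial K_a|\bigr).$$
\end{definition}

Thus the statement that a construction produces an $r$-circuit means that the bounds above hold with absolute constants. The cost depends on the Ky Fan norm, and our convention applies to it.

\begin{remark}\label{rules}
Inverses of $r$-circuits, and products of boundedly many of them, are $r$-circuits. The following rules for an $r$-circuit $G$ come from the Leibniz rule, Duhamel's formula and \eqref{rank}.
\begin{itemize}
\item[(1)] $r|G-1|+|\partial G|\leq\cost_r(G)$, and $\|\partial G\|\lesssim r$.
\item[(2)] If $L\geq r$, then $G$ is an $L$-circuit and $\cost_L(G)\leq(L/r)\cost_r(G)$.
\item[(3)] If all generators have rank $\lesssim\rank P$, with $P$ a projection of finite rank, then $\cost_r(G)\lesssim r|P|$.
\item[(4)] Let $V\colon(H,A)\to(H',B)$ be an isometry with $\|\partial V\|\lesssim r$. Replacing each $K_a$ by $VK_aV^*$ gives an $r$-circuit $G^V$ on $(H',B)$ with $G^VV=VG$ and $\cost_r(G^V)\lesssim\cost_r(G)$.
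\end{itemize}
\end{remark}

In what follows, an eigenbasis is an unordered orthonormal basis of eigenvectors.

\begin{theorem}\label{bases}
Let $A$ and $B$ be normal operators on a finite-dimensional space $H$, with $\|A-B\|\lesssim r$. Then any eigenbasis of $A$ is carried onto any eigenbasis of $B$ by an $r$-circuit on $(H,A)$.
\end{theorem}

\begin{proof}
By scaling we may assume that $r=1$ and $\|A-B\|\leq1$. All normal operators $N$ that we compare will satisfy $\|N-A\|\lesssim1$, so the $1$-circuits on $(H,N)$ and on $(H,A)$ are the same up to constants.

Write $N\sim N'$ if a $1$-circuit carries some eigenbasis of $N$ onto an eigenbasis of $N'$. Two eigenbases of $N$ differ by a unitary that commutes with $N$. Such a unitary is a gate, with a generator of norm at most $\pi$ that commutes with $N$. Hence the choice of the eigenbases is immaterial, and boundedly many relations $\sim$ can be composed. Commuting normal operators are related, and so are normal operators conjugate by a $1$-gate. We must show that $A\sim B$.

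Write $A=X+iY$ and $B=X'+iY'$ with self-adjoint parts. For a large absolute constant $R$ and $m\in\Z$, let
$$P_m=\one_{[mR,(m+1)R)}(X),\qquad Q_m=\one_{[(m-\frac12)R,(m+\frac12)R)}(X').$$
We first find a gate which makes these two partitions commute.

Let $I\colon(H,A)\to(H,B)$ be the identity map, so that $\|\partial I\|\leq1$. The maps $\Phi_j(T)=\sum_mQ_{m+j}TP_m$ are contractions for the operator norm and commute with $\partial_\nu$. Put $T_j=\Phi_j(I)$. Then $\|T_j\|\leq1$ and $\|\partial T_j\|\leq1$. Let $\approx$ denote equality up to an operator of norm $\lesssim1/R$, the constant being independent of $R$. Lemma \ref{smooth} gives $I\approx I^{(R)}=\Phi_0(I^{(R)})+\Phi_1(I^{(R)})$. Hence $T_0+T_1\approx1$, and
$$T_0T_1^*=\sum_mQ_m\bigl((T_0+T_1)(T_0+T_1)^*-1\bigr)Q_{m+1}\approx0.$$
The operator $Z=T_0T_0^*=\sum_mQ_mP_mQ_m$ therefore satisfies
$$Z\approx T_0(T_0+T_1)^*\approx T_0,\qquad Z^2=ZZ^*\approx T_0T_0^*=Z.$$
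So the projection $E=\one_{(1/2,\infty)}(Z)$ commutes with all $Q_m$ and satisfies $E\approx T_0$. By Lemma \ref{calculus}(c), $\|\partial E\|\lesssim1$. Put
$$\widetilde P_m=EQ_m+(1-E)Q_{m+1},\qquad S=ET_0+(1-E)T_1.$$
The $\widetilde P_m$ are mutually orthogonal projections with sum $1$, and they commute with all the $Q_{m'}$. We have $SP_m=\widetilde P_mS$ and $S\approx E+(1-E)=1$. Also $\|\partial S\|\lesssim1$, and this remains true when $S$ is viewed on $(H,A)$, because $\|A-B\|\leq1$. We now fix $R$ large enough. Lemma \ref{calculus}(b) gives a $1$-gate $\Theta$ with $\Theta P_m\Theta^*=\widetilde P_m$ for all $m$.

Define
$$X_1=\sum_mmR\widetilde P_m,\quad Y_1=\Theta Y\Theta^*,\quad X_2=\sum_mmRQ_m,\quad Y_2=\sum_mQ_mY_1Q_m.$$
Then $X_1$ commutes with $Y_1$, the operators $X_1,X_2,Y_2$ commute pairwise, and $X_2$ commutes with $X'$ and $Y'$. The norms of $X_1-X$, $X_2-X$ and $Y_1-Y$ are $\lesssim1$. Since $Y'=\sum_m Q_mY'Q_m$, we also have $\|Y_2-Y'\|\leq\|Y_1-Y'\|\lesssim1$. Consequently
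\begin{equation}\label{chain}
\begin{gathered}
A\sim\sum_mmRP_m+iY\sim X_1+iY_1,\\
X_1+iY_2\sim X_2+iY_2,\qquad X_2+iY'\sim B.
\end{gathered}
\end{equation}
If $A$ and $B$ are self-adjoint, then $Y_1=Y_2=Y'=0$, and \eqref{chain} proves the theorem.

In general, apply the self-adjoint case to the restrictions of $Y_1$ and $Y_2$ to each eigenspace of $X_1$. Take the direct sum of the resulting circuits gate by gate, inserting trivial gates where needed. Its generators commute with $X_1$, so $X_1+iY_1\sim X_1+iY_2$. In the same way $X_2+iY_2\sim X_2+iY'$. Together with \eqref{chain}, this gives $A\sim B$.
\end{proof}

\subsection{Projections of finite rank}

We shall need a supply of eigenvectors. A dyadic square is a set $2^m([a,a+1)\times[b,b+1))$ with $m,a,b\in\Z$.

\begin{definition}
A normal operator $A$ is {\bf saturated} if, for every dyadic square $\Omega$, the range of $\one_\Omega(A)$ either has finite dimension or contains infinitely many linearly independent eigenvectors of $A$.
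\end{definition}

Every normal matrix is saturated. The restriction of a saturated operator to the kernel of a reducing projection is saturated. The next lemma is a standard absorption argument, and it is needed only in infinite dimension.

\begin{lemma}\label{saturate}
Every normal operator $A$ is a limit, for the distance $\|A-A'\|_1$, of saturated normal operators $A'$.
\end{lemma}

\begin{proof}
Assume that $\dim H=\infty$ and let $\varepsilon>0$. List the dyadic squares with infinite-dimensional spectral subspace as $\Omega_1,\Omega_2,\dots$, repeating each infinitely often. Choose $\lambda_m\in\overline{\Omega_m}$ in the essential spectrum of $A$, and $\mu_m\in\Omega_m$ within $2^{-m}\varepsilon$ of $\lambda_m$. Choose inductively an orthonormal family $(e_{m,l})_{m,l\geq1}$ with $\sum_{m,l}\|(A-\lambda_m)e_{m,l}\|\leq\varepsilon$.

Let $\Pi$ project onto the closed span of this family. Let $\Lambda e_{m,l}=\lambda_me_{m,l}$, with $\Lambda=0$ on $\ker\Pi$, and put $\widetilde A=(1-\Pi)A(1-\Pi)+\Lambda$. Since $A$ is normal, both $A\Pi-\Lambda$ and $\Pi A-\Lambda$ have trace norm at most $\varepsilon$. Hence $\|A-\widetilde A\|_1\leq2\varepsilon$.

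Let $W$ be the isometry which is the identity on $\ker\Pi$ and sends $e_{m,l}$ to $e_{m,l+1}$. Let $E_m$ project onto $\C e_{m,1}$. Then $\widetilde A=W\widetilde AW^*+\sum\lambda_mE_m$, so
$$A'=WAW^*+\sum_m\mu_mE_m\cong A\oplus\operatorname{diag}(\mu_m)$$
satisfies $\|A-A'\|_1\leq5\varepsilon$. A dyadic square with infinite-dimensional spectral subspace for $A'$ contains $\mu_m$ for infinitely many $m$. So $A'$ is saturated.
\end{proof}

From now on $\eta=\frac1{100}$.

\begin{lemma}\label{localize}
Let $A$ be saturated, and let $E\colon(H,A)\to(H',B)$ be compact with $\|E\|\leq2$ and $\|\partial E\|\lesssim r$. Then there are a reducing projection $P$ of $A$ and an $r$-gate $G$ on $(H,A)$, with generator of rank at most $2\rank P$, such that
$$\|EG(1-P)\|\leq\eta,\qquad|P|\lesssim|E|.$$
In particular $\cost_r(G)\lesssim r|E|$.
\end{lemma}

\begin{proof}
Let $Z=E^*E$, so that $|Z|\leq2|E|$ and $\|\partial Z\|\lesssim r$. By Lemma \ref{smooth} there is an integer power of two $R\lesssim r$ with $\|Z-Z^{(R)}\|\leq\eta^2/2$. Let $\Pi_m$ be the finitely many nonzero spectral projections of $A$ for the dyadic squares of side $R$, and put $Z_0=\sum_m\Pi_mZ^{(R)}\Pi_m$. This is an average of unitary conjugates of $Z^{(R)}$. So it is positive and compact, and $|Z_0|\leq2|E|$.

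The block $\Pi_mZ^{(R)}\Pi_{m'}$ vanishes unless the closures of the two squares meet, and each closure meets nine closures. The Cauchy--Schwarz inequality for the positive form $\langle Z^{(R)}\cdot,\cdot\rangle$ therefore gives $Z^{(R)}\leq9Z_0$.

The projection $P_0=\one_{(\eta^2/18,\infty)}(Z_0)$ has finite rank and commutes with the $\Pi_m$. From $P_0\leq18\eta^{-2}Z_0$ we get $|P_0|\lesssim|E|$. Moreover,
$$\|E(1-P_0)\|^2=\|(1-P_0)Z(1-P_0)\|\leq9\cdot\frac{\eta^2}{18}+\frac{\eta^2}2=\eta^2.$$

By saturation there are reducing projections $P_m'\leq\Pi_m$ with $\rank P_m'=\rank(P_0\Pi_m)$. Choose self-adjoint $K_m$ with $\|K_m\|\leq\pi$, supported on $\ran P_m'+\ran(P_0\Pi_m)$, such that $e^{iK_m}P_m'e^{-iK_m}=P_0\Pi_m$. Put $P=\sum P'_m$, $K=\sum K_m$ and $G=e^{iK}$. Since $K$ commutes with the $\Pi_m$, we have $\|\partial K\|\leq\pi R$. Finally $GPG^*=P_0$, which proves the lemma.
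\end{proof}

We use the following theorem of Kachkovskiy and Safarov \cite[Theorem 1.1]{KS}: \emph{for every square complex matrix $M$ there is a normal matrix $N$ of the same size with}
\begin{equation}\label{lin}
\|M-N\|\lesssim\|M^*M-MM^*\|^{1/2}.
\end{equation}

\begin{lemma}\label{straighten}
Let $B$ be saturated, and let $Q$ be a projection of finite rank on $(H,B)$ with $\|\partial Q\|\lesssim r$. Then there is an $r$-circuit $G$ such that $GQG^*$ commutes with $B$ and $\cost_r(G)\lesssim r|Q|$.
\end{lemma}

\begin{proof}
By Remark \ref{rules}(3), it suffices to use generators of rank $\lesssim\rank Q$. Lemma \ref{localize} with $E=Q$ gives a reducing projection $P$ and an $r$-gate $G_1$ such that $Q_1=G_1^*QG_1$ satisfies $\|Q_1(1-P)\|\leq\eta$. Taking $k$ large in $|P|\lesssim|Q|$, we get $\rank P\lesssim\rank Q$.

We have $\|PQ_1P-Q_1\|\leq2\eta$. So $Q_2=\one_{(1/2,\infty)}(PQ_1P)$ satisfies $Q_2\leq P$ and $\|Q_2-Q_1\|\leq4\eta$, and $\|\partial Q_2\|\lesssim r$ by Lemma \ref{calculus}(c). Apply Lemma \ref{calculus}(b) to
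$$S=Q_2Q_1+(1-Q_2)(1-Q_1)=1+(Q_2-Q_1)(2Q_1-1).$$
We obtain an $r$-gate, with generator of rank $\lesssim\rank Q$, which conjugates $Q_1$ to $Q_2$.

Now work in the finite-dimensional space $\ran P$. The compression $M=Q_2BQ_2$ has self-commutator
$$M^*M-MM^*=Q_2B(1-Q_2)B^*Q_2-Q_2B^*(1-Q_2)BQ_2,$$
of norm $\lesssim r^2$. The same holds for the compression by $1-Q_2$, and the off-diagonal blocks of $B$ have norm $\lesssim r$. Applying \eqref{lin} to the two compressions, we find a normal $N$ on $\ran P$ that commutes with $Q_2$ and is at distance $\lesssim r$ from the restriction of $B$. Choose an eigenbasis of $N$ made of eigenvectors of $Q_2$. By Theorem \ref{bases}, an $r$-circuit with generators supported on $\ran P$ carries it onto eigenvectors of $B$. This circuit conjugates $Q_2$ to a reducing projection.
\end{proof}

\section{On the length of normal paths}

The next proposition passes from a scale $L$ to a finer scale $r$. It is essential that the constant in \eqref{gain} depends neither on $L/r$ nor on $|\partial U|$.

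\begin{proposition}\label{step}
There is an absolute constant $C_1\geq1$ with the following property. Let $A,B$ be saturated, let $0<r\leq L$, and let $D$ be a compact operator. Let $U,T\colon(H,A)\to(H',B)$ be a unitary and a contraction, respectively, such that
$$\|\partial U\|\leq L,\qquad\|\partial T\|\leq r,\qquad|\partial T|+r|T-U|\leq|D|.$$
Then there are a reducing projection $P$ of $A$ and an $L$-circuit $G$ on $(H,A)$, with
$$\cost_L(G)\lesssim\frac Lr|D|+|\partial U|,$$
such that $\widetilde B=(UG)^*B(UG)$ commutes with $P$, the operator $\widetilde BP$ commutes with $A$, and $W=UG(1-P)$ satisfies
\begin{equation}\label{gain}
\|\partial W\|\leq C_1r,\qquad|\partial W|+r|W-U|\leq C_1|D|.
\end{equation}
\end{proposition}

\begin{proof}
Call an $L$-circuit \emph{admissible} if its $\cost_L$ is $\lesssim(L/r)|D|+|\partial U|$. We shall multiply $U$ on both sides by boundedly many admissible circuits. Remark \ref{rules}(4), applied to $U^*$, then moves all of them to the right of $U$, and their product is $G$.

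\smallskip
\emph{Step 1: replacing $T$ by an isometry.} The operator $E_1=1-T^*T$ satisfies $\|E_1\|\leq1$, $\|\partial E_1\|\leq2r$ and $|E_1|\leq2|T-U|\leq2|D|/r$. Lemma \ref{localize} gives a reducing projection $P_1$ and an $r$-gate $G_1$ with
$$\|E_1G_1(1-P_1)\|\leq\eta,\qquad r|P_1|+\cost_r(G_1)\lesssim|D|.$$
Let $T_1$ be the restriction of $TG_1$ to $H_1=\ker P_1$. Then $Z=1-T_1^*T_1$ is the compression of $G_1^*E_1G_1$ to $H_1$. Hence $\|Z\|\leq\eta$, $\|\partial Z\|\lesssim r$ and $r|Z|+|\partial Z|\lesssim|D|$. Let $V$ be the isometry $T_1(1-Z)^{-1/2}$ on $H_1$, extended by zero to $H$. By Lemma \ref{calculus}(a),
$$|V-U|\lesssim|Z|+|P_1|+|G_1-1|+|T-U|,$$
and we obtain
\begin{equation}\label{V}
\|\partial V\|\lesssim r,\qquad|\partial V|+r|V-U|\lesssim|D|.
\end{equation}

\smallskip
\emph{Step 2: making $U$ agree with $V$ off a reducing subspace.} Apply Lemma \ref{localize} at scale $L$ to the restriction of $U-V$ to $H_1$. We get a reducing projection $P_2\leq1-P_1$ and an admissible $L$-gate $G_2$, with generator supported on $H_1$. The projection $P=P_1+P_2$ satisfies
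$$\|(U-V)G_2(1-P)\|\leq\eta,\qquad|P|\lesssim|D|/r.$$
By Remark \ref{rules}(4), $VG_2=G_2^VV$ with $G_2^V$ admissible. Put
$$U_1=(G_2^V)^*UG_2,\qquad V_0=U_1(1-P),\qquad V_1=V(1-P).$$
The partial isometries $V_0,V_1$ have the same initial projection $1-P$. They satisfy
$$\|V_1-V_0\|\leq\eta,\qquad|V_1-V_0|\leq|V-U|+|G_2-1|+|G_2^V-1|\lesssim|D|/r,$$
and, for $j=0,1$,
$$\|\partial V_j\|\lesssim L,\qquad|\partial V_j|\lesssim\frac Lr|D|+|\partial U|.$$
On $H'$ consider $S=V_1V_0^*+(1-V_1V_1^*)(1-V_0V_0^*)$. We have
$$S-1=(V_1-V_0)V_0^*-V_1(V_1-V_0)^*(1-V_0V_0^*),$$
so $\|S-1\|\leq2\eta$ and $|S-1|\lesssim|D|/r$. By Lemma \ref{calculus}(b), the polar factor $\Theta$ of $S$ is an admissible $L$-gate. Since $SV_0=V_1$ and $S^*V_1=V_0$, we have $S^*SV_0=V_0$, and hence $\Theta V_0=V_1$. The unitary $U_2=\Theta U_1$ thus satisfies $U_2(1-P)=V_1$.

\smallskip
\emph{Step 3: making the range reduce $B$.} The projection $Q=U_2PU_2^*=1-V_1V_1^*$ has the same rank as $P$, and $\|\partial Q\|\lesssim r$ by \eqref{V}. Lemma \ref{straighten}, used at the \emph{fine} scale $r$, gives an $r$-circuit $G_3$ on $(H',B)$ such that $G_3QG_3^*$ commutes with $B$ and
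$$\cost_r(G_3)\lesssim r|P|\lesssim|D|.$$
It is admissible by Remark \ref{rules}(2). Put $U_3=G_3U_2$. Then $U_3^*BU_3$ commutes with $P$. The operator
$$W=U_3(1-P)=G_3V(1-P)$$
satisfies \eqref{gain}, by \eqref{V}, Remark \ref{rules}(1) and the bound on $|P|$.

\smallskip
\emph{Step 4: the finite-dimensional part.} We have $\|\partial U_3\|\lesssim L$. So the restrictions of $A$ and $U_3^*BU_3$ to $\ran P$ are normal operators at distance $\lesssim L$. Theorem \ref{bases} gives an $L$-circuit $G_4$, with generators supported on $\ran P$, that carries an eigenbasis of the first onto an eigenbasis of the second. It is admissible, since $\cost_L(G_4)\lesssim L|P|$. The unitary $U_3G_4$ has all the properties required of $UG$, because $U_3G_4(1-P)=W$.
\end{proof}

We now iterate. At each scale the contraction $T$ is made from the original pair $A,B$, which keeps the constants from growing.

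\begin{proposition}\label{scales}
There is an absolute constant $\kappa\geq4$ with the following property. Let $A\neq B$ be saturated normal operators on $H$ such that $D=B-A$ is compact, and let $r_j=\kappa^{-j}\|D\|$. Then there are reducing projections $0=F_0\leq F_1\leq\cdots$ of $A$ and $r_j$-circuits $G_j$ on $(H,A)$ such that, with
$$U_0=1,\qquad U_{j+1}=U_jG_j,\qquad B_j=U_j^*BU_j,$$
the following hold for all $j\geq0$.
\begin{itemize}
\item[(a)] The generators of $G_j$ vanish on $\ran F_j$, and $\cost_{r_j}(G_j)\lesssim|D|$.
\item[(b)] $B_j$ commutes with $F_j$, the operator $B_jF_j$ commutes with $A$, and $|F_j|\lesssim|D|/r_j$.
\item[(c)] The operators $R_j=(B_j-A)(1-F_j)$ and $\Delta_j=(B_{j+1}-A)(F_{j+1}-F_j)$ satisfy
$$\|R_j\|+\|\Delta_j\|\lesssim r_j,\qquad|R_j|+|\Delta_j|\lesssim|D|.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa=3c^2C_1+1$, with $c$ and $C_1$ from Lemma \ref{smooth} and Proposition \ref{step}. We view the identity map $I$, the unitaries $U_j$ and the partial isometries $W_j=U_j(1-F_j)$ as operators $(H,A)\to(H,B)$. Note that $|\partial I|\leq|D|$. We construct the data by induction, keeping the commutation relations in (b) and the bounds
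\begin{equation}\label{induction}
\|\partial W_j\|\leq\kappa r_j,\qquad|\partial W_j|+r_j|W_j-I|\leq\kappa|D|.
\end{equation}
They hold for $j=0$.

Suppose that they hold for $j$. The spaces $H_j=\ker F_j$ and $H_j'=U_jH_j$ are kernels of reducing projections of $A$ and $B$, respectively, so the restrictions to them are saturated. Let $U\colon H_j\to H'_j$ be the unitary induced by $W_j$. Let $T\colon H_j\to H'_j$ be the compression of $I^{(r_{j+1})}$. Put $L=\kappa r_j$ and $r=cr_{j+1}\leq L$. By Lemma \ref{smooth} and \eqref{induction}, we have $\|\partial U\|\leq L$, $\|T\|\leq1$, $\|\partial T\|\leq r$, $|\partial T|\leq|D|$, and
$$|T-U|\leq|I^{(r_{j+1})}-I|+|I-W_j|\leq\frac{c+1}{r_{j+1}}|D|.$$
Thus Proposition \ref{step} applies with $3c^2D$ in place of $D$, and it gives $P$ and $G$. Let $F_{j+1}=F_j+P$, and obtain $G_j$ from $G$ by extending its generators by zero. Then (a) holds, because $\kappa$ is absolute, and so do the commutation relations in (b) for $j+1$. By \eqref{gain}, $\|\partial W_{j+1}\|\leq cC_1r_{j+1}\leq\kappa r_{j+1}$ and
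$$|\partial W_{j+1}|+r_{j+1}|W_{j+1}-I|\leq3c^2C_1|D|+r_{j+1}|W_j-I|\leq(3c^2C_1+1)|D|.$$
This is \eqref{induction} for $j+1$.

The remaining estimates follow from \eqref{induction}, (a), and the identities
$$F_j=(I-W_j)F_j,\qquad R_j=U_j^*(BW_j-W_jA),$$
$$\Delta_j=U_{j+1}^*(BW_jG_j-W_jG_jA)(F_{j+1}-F_j).\qedhere$$
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $A$ and $B$ are normal operators on $H$ and $B-A$ is compact, then there is a normal path $\gamma$ on $[0,1]$ with $\gamma(0)=A$, $\gamma(1)=B$ and
\begin{equation}\label{bound}
\|\gamma(t)-\gamma(s)\|_{(k)}\leq C(t-s)\sum_{l=1}^k\sigma_l(B-A)
\end{equation}
for all $k\geq1$ and $0\leq s\leq t\leq1$.
\end{theorem}

\begin{proof}
Let $D=B-A\neq0$, $\sigma_l=\sigma_l(D)$ and $\Sigma_k=\sigma_1+\cdots+\sigma_k$. Note that $\|D\|_{(k)}\leq\Sigma_k$. Until the last step we assume that $A$ and $B$ are saturated, and we use the data of Proposition \ref{scales}.

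\smallskip
\emph{Step 1: the path.} Write $\Delta_{<N}=\sum_{j<N}\Delta_j$. Since $G_m$ is the identity on $\ran F_j$ for $m\geq j$, we have $B_mF_j=B_jF_j$ for $m\geq j$. Hence
$$\Delta_{<N}=(B_N-A)F_N,\qquad B_N=A+\Delta_{<N}+R_N.$$
The operator $A+t\Delta_{<N}$ is normal. Indeed, it equals $A$ on $\ker F_N$, and on $\ran F_N$ it is a linear combination of two commuting normal matrices. Note also that the generators of $G_m$ commute with $\Delta_{<j}$ when $m\geq j$, since their supports are orthogonal.

Let $G_j(t)$ be obtained from $G_j$ by multiplying all its generators by $t$. Define
$$\Gamma_N(t)=G_0(t)\cdots G_{N-1}(t),\qquad\gamma_N(t)=\Gamma_N(t)(A+t\Delta_{<N})\Gamma_N(t)^*.$$
This is a smooth normal path from $A$ to $B-U_NR_NU_N^*$. Moreover,
$$\|\gamma_{N+1}(t)-\gamma_N(t)\|=\|G_N(t)(A+t\Delta_N)G_N(t)^*-A\|\lesssim r_N.$$
So the $\gamma_N$ converge uniformly to a normal path $\gamma$ from $A$ to $B$. It suffices to show that $\|\gamma_N'(t)\|_{(k)}\lesssim\Sigma_k$.

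\smallskip
\emph{Step 2: the velocity.} Say that an operator $S$ has \emph{type $j$} if $\|S\|\lesssim1$ and $|S|\lesssim|D|/r_j$. The type is preserved by adjoints and by multiplication by unitaries. An operator of type $j$ satisfies
\begin{equation}\label{type}
s_l(S)\lesssim h_j(l):=\min\{1,\sigma_l/r_j\}.
\end{equation}

Fix $N$ and write $\Gamma_N(t)=e^{itK_1}\cdots e^{itK_q}$. The index $a$ has \emph{level $j$} if $K_a$ is a generator of $G_j$. Levels are nondecreasing in $a$, and each level has boundedly many indices. Let $\Gamma_{\leq a}$ be the product of the first $a$ factors, and $\Gamma_{>a}$ the product of the others. Then
\begin{equation}\label{velocity}
\gamma_N'(t)=\Gamma_N\Delta_{<N}\Gamma_N^*+\sum_{a=1}^q\Gamma_{\leq a}\,i\bigl[K_a,\ \Gamma_{>a}(A+t\Delta_{<N})\Gamma_{>a}^*\bigr]\,\Gamma_{\leq a}^*.
\end{equation}

Let $a$ have level $j$. By Proposition \ref{scales}, the operators $K_a$, $r_j^{-1}[K_a,A]$, $F_{j+1}$ and $r_j^{-1}\Delta_j$ have type $j$. So does $\Gamma_{\leq a}-1$, since its norm is at most $2$ and
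$$|\Gamma_{\leq a}-1|\leq\sum_{b\leq a}|K_b|\lesssim\sum_{m\leq j}\frac{|D|}{r_m}\lesssim\frac{|D|}{r_j}.$$
By telescoping, $\Gamma_{>a}A\Gamma_{>a}^*-A$ is the sum over $b>a$ of unitary conjugates of $e^{itK_b}Ae^{-itK_b}-A$. The Ky Fan norms of the latter operator are at most those of $[K_b,A]$. Since $\Gamma_{>a}$ commutes with $\Delta_{<j}$, we get
$$\Gamma_{>a}(A+t\Delta_{<N})\Gamma_{>a}^*=A+t\Delta_{<j}+\sum_{m=j}^{N-1}r_mY_{a,m}(t),$$
where $Y_{a,m}(t)$ has type $m$.

Insert this in \eqref{velocity} and use $[K_a,\Delta_{<j}]=0$. We obtain
\begin{equation}\label{split}
\gamma_N'(t)=\Xi+\mathcal E(t),\qquad\Xi=\sum_{a=1}^qi[K_a,A],
\end{equation}
where $\Xi$ does not depend on $t$, and $\mathcal E(t)$ is the sum of the following terms:
\begin{itemize}
\item $\Gamma_N\Delta_jF_{j+1}\Gamma_N^*$, for $j<N$;
\item $i(\Gamma_{\leq a}-1)[K_a,A]\Gamma_{\leq a}^*+i[K_a,A](\Gamma_{\leq a}^*-1)$, for $1\leq a\leq q$;
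\item $ir_m\Gamma_{\leq a}[K_a,Y_{a,m}]\Gamma_{\leq a}^*$, for $a$ of level $j$ and $j\leq m<N$.
\end{itemize}

\smallskip
\emph{Step 3: the estimate.} By this list, $\mathcal E(t)$ is a sum of operators $r_mSS'$ or $r_mS'S$, where $S$ has type $j$, $S'$ has type $m$, and $j\leq m$. There are boundedly many terms for each pair $(j,m)$. By \eqref{horn} and \eqref{type},
$$\|\mathcal E(t)\|_{(k)}\lesssim\sum_{l\leq k}\ \sum_{j\geq0}h_j(l)\sum_{m\geq j}\min\{r_m,\sigma_l\}.$$
Since $\min\{r_m,\sigma_l\}\leq\sqrt{r_m\sigma_l}$, the innermost sum is $\lesssim\sqrt{r_j\sigma_l}$. As $(r_j)$ is a geometric sequence,
$$\sum_{j\geq0}h_j(l)\sqrt{r_j\sigma_l}=\sigma_l\sum_{j\geq0}\min\Bigl\{\sqrt{r_j/\sigma_l},\sqrt{\sigma_l/r_j}\Bigr\}\lesssim\sigma_l.$$
Hence $\|\mathcal E(t)\|_{(k)}\lesssim\Sigma_k$. To bound $\Xi$, integrate \eqref{split} over $[0,1]$:
$$\Xi=D-U_NR_NU_N^*-\int_0^1\mathcal E(t)\,dt.$$
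This gives $\|\Xi\|_{(k)}\lesssim\|D\|_{(k)}+\Sigma_k\lesssim\Sigma_k$. The theorem is proved for saturated operators, and in particular for matrices.

\smallskip
\emph{Step 4: general operators.} By Lemma \ref{saturate}, for $n\geq0$ there are saturated normal operators $A^{[n]}$ and $B^{[n]}$ at trace norm distance at most $2^{-n}\|D\|$ from $A$ and $B$. Every trace class operator $T$ satisfies $\sigma_l(T)\leq\|T\|_1/l\leq\sigma_l\|T\|_1/\|D\|$. Therefore
$$\sigma_l(B^{[0]}-A^{[0]})\leq3\sigma_l,\qquad\sigma_l(A^{[n+1]}-A^{[n]}),\ \sigma_l(B^{[n+1]}-B^{[n]})\leq2^{1-n}\sigma_l.$$
Join consecutive terms of the sequence $\dots,A^{[1]},A^{[0]},B^{[0]},B^{[1]},\dots$ by the paths already constructed. Run the middle path in time $\frac13$, and each path between the indices $n$ and $n+1$ in time $2^{-n}/6$. The concatenation satisfies \eqref{bound} on $(0,1)$, with a larger absolute constant. It extends continuously by $\gamma(0)=A$ and $\gamma(1)=B$.
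\end{proof}

In the following consequences, $C$ is the constant of Theorem \ref{main}.

\begin{corollary}\label{schatten}
Let $1<p<\infty$. Any two normal operators $A,B$ with $B-A\in\mathcal S_p$ are joined by a normal path in $A+\mathcal S_p$ whose length in $\|\cdot\|_p$ is at most
$$C\frac p{p-1}\|A-B\|_p.$$
Thus the normal operators in $A+\mathcal S_p$ form a Lipschitz normally embedded set with constant $Cp/(p-1)$.
\end{corollary}

\begin{proof}
By \eqref{bound}, the singular values of $\gamma(t)-\gamma(s)$ are weakly majorized by the nonincreasing sequence $C(t-s)\sigma_l(B-A)$. So their $\ell^p$-norm is at most that of this sequence. By Hardy's inequality, the latter is at most $C(t-s)\frac p{p-1}\|B-A\|_p$.
\end{proof}

Taking $p=2$, we get the answer to the opening question for the Euclidean metric.

\begin{corollary}
For every $n$, the set of normal $n\times n$ complex matrices is Lipschitz normally embedded in the Frobenius norm with constant $2C$.
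\end{corollary}

\begin{corollary}\label{general}
In every unitarily invariant norm, the set of normal $n\times n$ complex matrices is Lipschitz normally embedded with constant $C(1+\log n)$. In the Ky Fan norm $\|\cdot\|_{(k)}$, the constant can be taken to be $C(1+\log k)$.
\end{corollary}

\begin{proof}
We have $\sum_{l\leq k}\sigma_l(D)\leq\|D\|_{(k)}\sum_{l\leq k}1/l\leq(1+\log k)\|D\|_{(k)}$. Combine this with \eqref{bound} and Ky Fan's dominance theorem.
\end{proof}

\begin{remark}
The proof of Corollary \ref{schatten} gives a constant independent of the dimension for every unitarily invariant norm whose sequence norm satisfies Hardy's inequality. The trace norm does not satisfy it. For that norm the factor $1+\log n$ in Corollary \ref{general} is the best that we can prove, and we do not know whether it can be removed.
\end{remark}

\end{document}
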